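\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{The Quotient Order is Lexicographically Shellable\\ for Matroids but not for Positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Benedetti, Ch\'avez and Tamayo by showing that the poset of positroid quotients on $[n]$ is not shellable for $n\geq 12$, and has no ER-labeling for $n\geq 16$. In contrast, the quotient order on all matroids on $[n]$ is EL-shellable, and the number of spheres in its homotopy type is doubly exponential in $n$.
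\vspace{.2cm}

\noindent
\textbf{Keywords:} Matroid quotient, positroid, Higgs lift, EL-shellability, M\"obius function.\\
\noindent
\textbf{MSC: 05B35, 05E45, 06A07}
\end{abstract}

\section{\textbf{Introduction}}

Write $[n]=\{1,\dots,n\}$. Suppose that the covering relations of a finite graded poset $P$ are labeled by elements of a poset $\varGamma$. A saturated chain is {\em increasing} if each of its labels is less than or equal to the next one. Consider the following conditions.
\begin{enumerate}
\item[(1)] Every interval of $P$ has exactly one increasing maximal chain.
\item[(2)] If this chain is compared with any other maximal chain of the same interval, then the two label sequences differ, and the increasing chain has the smaller label at the first place where they do.
\end{enumerate}
A labeling that satisfies (1) is an {\em ER-labeling}. One that satisfies both conditions is an {\em EL-labeling}, and then $P$ is {\em EL-shellable}. By the work of Bj\"orner \cite{Bj}, condition (1) forces the M\"obius function to alternate in sign, and the two conditions together make the order complex shellable.

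The posets of this paper are matroid versions of the lattice of subspaces of a vector space. For matroids $M$ and $N$ on $[n]$, with rank functions $r_M$ and $r_N$, one says that $M$ is a {\em quotient} of $N$ if
\begin{equation}\label{E:quotient}
r_N(X)-r_M(X)\leq r_N(Y)-r_M(Y)\quad\text{whenever } X\subseteq Y\subseteq [n].
\end{equation}
We then write $M\leq N$. The quotient is {\em elementary} if the ranks of $M$ and $N$ differ by one. Let $\M_n$ be the set of all matroids on $[n]$ with this order. Its maximal chains are the full flag matroids.

A {\em positroid} is the column matroid of a real matrix of full row rank whose maximal minors are nonnegative \cite{Po}. Benedetti, Ch\'avez and Tamayo \cite{BCT} introduced the graded poset $\Pos_n$ whose elements are the positroids on $[n]$ and whose covering relations are the elementary quotients. They asked about its M\"obius function and, with a view to Whitney duality \cite{GH}, whether it has an ER-labeling or an EL-labeling. The closest earlier result concerns lattice path matroids, which are special positroids. Benedetti and Knauer \cite{BK} described the quotient order on this class and asked whether it is shellable, and Benedetti, Dochtermann, Knauer and Li \cite{BDKL} proved that it is EL-shellable. Quotients of positroids are studied further in \cite{CFGSZ,RY}.

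Section~\ref{S:background} collects the facts that we use. In Section~\ref{S:statements} we describe a labeling of $\M_n$ and an interval of $\Pos_{16}$, and in Section~\ref{S:proofs} we prove their properties. The interval gives a negative answer to both parts of the labeling question. We also treat the poset $\Q_n$ of positroids on $[n]$ with the order induced from $\M_n$, which in general has more relations than $\Pos_n$.

\begin{Theorem}\label{T:positroids}
If $n\geq 12$, then $\Pos_n$ is not Cohen--Macaulay over any field, so it is not shellable and has no EL-labeling. For the same $n$, the poset $\Q_n$ is not shellable, even in the nonpure sense. If $n\geq 16$, then $\Pos_n$ has no ER-labeling, and its M\"obius function does not alternate in sign.
\end{Theorem}

The obstruction disappears when all matroids are allowed.

\begin{Theorem}\label{T:matroids}
The poset $\M_n$ is EL-shellable for every $n$.
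\end{Theorem}

It follows that the proper part of $\M_n$ is a wedge of spheres, as in the Solomon--Tits theorem for subspaces. We estimate their number in Section~\ref{S:final}. There we also show that positroids form an EL-shellable poset if (\ref{E:quotient}) is imposed only on cyclic intervals.

\begin{Theorem}\label{T:spheres}
For $n\geq 5$, the order complex of $\M_n\setminus\{\hat 0,\hat 1\}$ is homotopy equivalent to a wedge of $b_n$ spheres of dimension $n-2$, where
\[
\frac{2^n}{n+1}-2n^2\ \leq\ \log_2 b_n\ \leq\ 2^n .
\]
\end{Theorem}

\section{\textbf{Background}}\label{S:background}

\subsection{Matroid quotients}

We follow the terminology of \cite{Ox}. A flat is {\em proper} if it is not the whole ground set. The {\em nullity} of a set $X$ in $M$ is $|X|-r_M(X)$, and $U_{k,E}$ is the uniform matroid of rank $k$ on $E$.

\begin{Lemma}[{\cite[Section 7.3]{Ox}}]\label{L:quotient}
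For matroids $M$ and $N$ on the same set, the following are equivalent:
\begin{enumerate}
\item $M\leq N$;
\item every flat of $M$ is a flat of $N$;
\item every circuit of $N$ is a union of circuits of $M$.
\end{enumerate}
\end{Lemma}

In particular, if $M\leq N$, then a set that is independent in $M$ is independent in $N$. It is clear from (\ref{E:quotient}) that the relation $M\leq N$ survives the deletion of the same elements from both matroids.

The {\em Higgs lift} of $M$ towards $N$ is the matroid with rank function $\min(r_N,r_M+1)$. It was introduced in \cite{Hi}. The factorization of a quotient into successive Higgs lifts and its extremal properties are studied by Kelly and Kennedy \cite{KK} and by Bonin and Schmitt \cite{BS}. Our proof of Theorem~\ref{T:matroids} consists in recognizing this classical factorization as the increasing chain of a labeling.

\subsection{Lexicographic shellability}

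The {\em order complex} of a poset has the chains as its faces, and a poset is called shellable or Cohen--Macaulay if its order complex is. Both properties pass to open intervals. This includes shellability in the nonpure sense of \cite{BW}. If a one-dimensional complex is shellable in either sense, or is Cohen--Macaulay, then its edges form a connected graph.

Call a saturated chain {\em falling} if none of its labels is less than or equal to the next one.

\begin{Theorem}[\cite{Bj,BW}]\label{T:Bjorner}
Let $[x,y]$ be an interval of length $k\geq 2$ in a graded poset with an EL-labeling. The order complex of $(x,y)$ is shellable, and it is homotopy equivalent to a wedge of $(-1)^k\mu(x,y)$ spheres of dimension $k-2$. This number equals the number of falling maximal chains of $[x,y]$.
\end{Theorem}

\subsection{Positroids}

We order the ground set cyclically, and we write $[i,j]$ for the cyclic interval $\{i,i+1,\dots,j\}$. Disjoint sets $Y$ and $D$ {\em cross} if there are elements $a,b,c,d$ in cyclic order with $a,c\in Y$ and $b,d\in D$. The following criterion combines a theorem of da Silva \cite{dS} with one of Ardila, Rinc\'on and Williams \cite{ARW}.

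\begin{Theorem}\label{T:noncrossing}
A matroid on a cyclically ordered set is a positroid if and only if no circuit crosses a cocircuit that is disjoint from it.
\end{Theorem}

Positroids are closed under deletion, under cyclic rotation, and under adding loops. A loop of $N$ is a loop of every quotient of $N$. Hence adding $n+1$ as a loop identifies $\Pos_n$ with a lower interval of $\Pos_{n+1}$, and $\Q_n$ with a lower interval of $\Q_{n+1}$.

\section{\textbf{A labeling of $\M_n$ and an interval of $\Pos_{16}$}}\label{S:statements}

\subsection{The labeling}

We work in a setting that we will use again in Section~\ref{S:final}. Let $\mathcal S$ be a family of subsets of $[n]$ that contains $\emptyset$ and $[n]$. Let $R$ be a finite set of functions $r:\mathcal S\to\mathbb Z$ with $r(\emptyset)=0$. For $r,s\in R$, put $r\leq s$ if $s-r$ is nondecreasing with respect to inclusion. This is a partial order. We say that $R$ is {\em closed under lifts} if $\min(s,r+1)\in R$ whenever $r<s$.

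Let $\varGamma$ be the set of subfamilies of $\mathcal S$, ordered by {\em reverse} inclusion. If $s$ covers $r$, define
\begin{equation}\label{E:label}
\lambda(r,s)=\{X\in\mathcal S:\ s(X)>r(X)\}\in\varGamma .
\end{equation}

\begin{Theorem}\label{T:label}
If $R$ is closed under lifts, then every interval $[r,s]$ of $R$ is graded of length $s([n])-r([n])$, and $\lambda$ is an EL-labeling.
\end{Theorem}

\begin{Example}
In $\M_2$ there are three matroids of rank one. The chain through the uniform one has labels $\{1,2,12\}\supseteq\{12\}$ and is increasing. The other two chains have the incomparable labels $\{1,12\}$ and $\{2,12\}$, in the two possible orders. Both are falling, and $\mu(\hat0,\hat1)=2$.
\end{Example}

\subsection{The interval}

Let $E=[16]$ and $U=U_{6,E}$, and put
\[
K_1=\{1,2\},\qquad K_2=\{4,5\},\qquad K_3=\{9,10\},\qquad K_4=\{12,13\}.
\]
Let $A$ be the matroid of rank $3$ given by the planar configuration in Figure~\ref{F:hexagon}. Its twelve {\em points}, that is, its parallel classes, are the vertices of a convex hexagon and the midpoints of the edges. The four points $K_i$ have two elements each. Its six {\em sides} are
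\[
[1,5],\quad [4,7],\quad [7,10],\quad [9,13],\quad [12,15],\quad [15,2].
\]
By convexity, the flats of rank two are the sides and the unions of two points that are not on a common side. The rotation $i\mapsto i+8$ is an automorphism of $A$. It exchanges $K_1$ with $K_3$ and $K_2$ with $K_4$.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw (0:2) -- (60:2) -- (120:2) -- (180:2) -- (240:2) -- (300:2) -- cycle;
\foreach \a in {0,60,...,300} \fill (\a:2) circle (2pt);
\foreach \a in {30,90,...,330} \fill (\a:1.732) circle (2pt);
\foreach \a in {60,120,240,300} \draw (\a:2) circle (4pt);
\node at (120:2.5) {$1,2$};
\node at (90:2.05) {$3$};
\node at (60:2.5) {$4,5$};
\node at (30:2.05) {$6$};
\node at (0:2.3) {$7$};
\node at (330:2.05) {$8$};
\node at (300:2.5) {$9,10$};
\node at (270:2.05) {$11$};
\node at (240:2.5) {$12,13$};
\node at (210:2.1) {$14$};
\node at (180:2.35) {$15$};
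\node at (150:2.1) {$16$};
\end{tikzpicture}
\end{center}
\caption{The positroid $A$.}
\label{F:hexagon}
\end{figure}

We define two more matroids on $E$ by listing their nonspanning circuits.
\begin{itemize}
\item $B_1$ has rank $4$. Its nonspanning circuits are $K_1$, $K_2$, and the four-element subsets of the sides $[7,10]$, $[9,13]$ and $[12,15]$.
\item $C_1$ has rank $5$. Its nonspanning circuits are $K_1$ and $[9,13]$.
\end{itemize}
Each is obtained from a paving matroid by adding parallel elements. The paving matroid for $B_1$ exists because any two of the three sides share at most two elements; see \cite[Section 2.1]{Ox}. Let $B_2$ and $C_2$ be the images of $B_1$ and $C_1$ under $i\mapsto i+8$.

\begin{Theorem}\label{T:interval}
The interval $[A,U]$ of $\Pos_{16}$ has length three. Its atoms are $B_1$ and $B_2$, and each of its coatoms covers exactly one atom.
\end{Theorem}

\section{\textbf{Proofs}}\label{S:proofs}

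\begin{proof}[Proof of Theorem~\ref{T:label}]
Let $r<s$, and put $d=s-r$ and $k=d([n])$. Since $d$ is nondecreasing, nonzero, and vanishes at $\emptyset$, we have $0\leq d\leq k$ and $k\geq 1$. Define $r_i=r+\min(d,i)$ for $0\leq i\leq k$. The functions $\min(d,i)$ and $d-\min(d,i)$ are nondecreasing, so $r_i<s$ for $i<k$. Also $r_{i+1}=\min(s,r_i+1)$, so every $r_i$ belongs to $R$ by induction. The difference $r_i-r_{i-1}$ is the indicator function of
\[
D_i=\{X\in\mathcal S:\ d(X)\geq i\},
\]
which is nondecreasing. Thus $r=r_0<r_1<\dots<r_k=s$. It follows that $s$ covers $r$ exactly when $k=1$, and in that case $s-r$ is the indicator function of $\lambda(r,s)$. This proves the assertion about lengths.

The chain $(r_i)$ has labels $D_1\supseteq\dots\supseteq D_k$, so it is increasing. Let $Z_1,\dots,Z_k$ be the labels of an arbitrary maximal chain of $[r,s]$. They determine the chain, and their indicator functions add up to $d$. If $Z_1\supseteq\dots\supseteq Z_k$, this forces $Z_i=D_i$ for all $i$. Hence the increasing chain is unique.

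For any other chain, let $i$ be the first index with $Z_i\neq D_i$. The indicator functions of $Z_i,\dots,Z_k$ add up to $d-\min(d,i-1)$, whose support is $D_i$. Therefore $Z_i\subsetneq D_i$, which says that $D_i<Z_i$ in $\varGamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:matroids}]
Take $\mathcal S$ to be the family of all subsets of $[n]$, and $R$ to be the set of matroid rank functions. Closure under lifts is the statement that the Higgs lift is a matroid. We recall the argument, which will be needed again.

Let $r<s$, $d=s-r$ and $h=\min(s,r+1)$. Then $h$ is nondecreasing and $0\leq h(X)\leq |X|$, so only submodularity is in question. If $h$ agrees with $s$ at both $X$ and $Y$, or with $r+1$ at both, then the submodular inequality for $X,Y$ is inherited from that function. Otherwise we may assume that $h(X)=r(X)+1$ and $h(Y)=s(Y)$. Then
\begin{equation}\label{E:submodular}
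\begin{aligned}
h(X)+h(Y)&=r(X)+r(Y)+1+d(Y)\\
&\geq \bigl(r(X\cup Y)+1\bigr)+\bigl(r(X\cap Y)+d(X\cap Y)\bigr)\\
&\geq h(X\cup Y)+h(X\cap Y).
\end{aligned}
\end{equation}
Theorem~\ref{T:label} now applies.
\end{proof}

We turn to positroids. By Lemma~\ref{L:quotient}, a matroid on a set $G$ with $|G|\geq 6$ is a quotient of $U_{6,G}$ if and only if its proper flats have at most five elements. For such matroids, Theorem~\ref{T:noncrossing} takes a simpler form.

\begin{Lemma}\label{L:small}
Let $G$ be a cyclically ordered set with $|G|\geq 11$, and let $M\leq U_{6,G}$ have rank $\rho$.
\begin{enumerate}
\item Every nonspanning set of $M$ has nullity at most $6-\rho$.
\item $M$ is a positroid if and only if, for every nonspanning circuit $Y$, there is a cyclic interval $J$ with $Y\subseteq J\subseteq\cl_M(Y)$.
\end{enumerate}
In particular, if $M$ is a positroid, then a circuit that is a proper flat is a cyclic interval.
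\end{Lemma}

\begin{proof}
A nonspanning set lies in a hyperplane, and a hyperplane has nullity at most $5-(\rho-1)$. This proves the first part.

Suppose that the intervals $J$ exist, and let $D$ be a cocircuit disjoint from a circuit $Y$. The hyperplane $G\setminus D$ contains $\cl_M(Y)$, so it contains the interval $J$ associated with $Y$. Hence $D$ does not cross $Y$, and $M$ is a positroid.

Conversely, let $M$ be a positroid and $Y$ a nonspanning circuit. Call a maximal cyclic interval disjoint from $Y$ a {\em gap}. Every cocircuit disjoint from $Y$ lies in a single gap. Any two cocircuits meet, because each has at least $|G|-5>|G|/2$ elements. So all cocircuits disjoint from $Y$ lie in the same gap. Their union is $G\setminus\cl_M(Y)$, and we may take $J$ to be the complement of that gap.
\end{proof}

\begin{Lemma}\label{L:chains}
For $i=1,2$, we have $A\leq B_i\leq C_i\leq U$, and these matroids are positroids.
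\end{Lemma}

\begin{proof}
By symmetry we may take $i=1$. We compare flats. Call $[7,10]$, $[9,13]$ and $[12,15]$ the {\em planes}. The proper flats of $B_1$ are the planes, the unions of at most two parallel classes of $B_1$, and the unions of three classes that do not lie in a plane. The proper flats of $C_1$ are $[9,13]$ and the unions of at most four parallel classes of $C_1$, except for the four-element subsets of $[9,13]$.

Let $F$ be a proper flat of $A$ other than a plane. Since $K_3$ and $K_4$ lie on a common side, $F$ is a union of at most three parallel classes of $B_1$. If there are three, then $F$ has rank two in $A$, so it is not contained in a plane. Hence $F$ is a flat of $B_1$.

A proper flat of $B_1$ other than $[9,13]$ is a union of at most four parallel classes of $C_1$, and it is not a four-element subset of $[9,13]$. Hence it is a flat of $C_1$. Finally, a proper flat of $C_1$ has at most five elements. This proves the three relations.

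In each of $A$, $B_1$ and $C_1$, the closure of a nonspanning circuit is one of the sets $K_j$ or one of the sides. These are cyclic intervals, so Lemma~\ref{L:small} shows that the three matroids are positroids. So is the uniform matroid $U$.
\end{proof}

Let $E'=E\setminus\{6,8,14,16\}$. This set has twelve elements and is stable under $i\mapsto i+8$. In the next lemma, $G$ is either $E$ or $E'$. In both cases, no union of two of the sets $K_i$ is a cyclic interval of $G$.

\begin{Lemma}\label{L:types}
Let $B$ and $C$ be positroids on $G$ of ranks $4$ and $5$, with $A|G\leq B\leq C\leq U_{6,G}$. Among $K_1,\dots,K_4$, the circuits of $B$ are either exactly $K_1$ and $K_2$, or exactly $K_3$ and $K_4$. Exactly one of the sets $K_i$ is a circuit of $C$, and it is one of these two.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:small}, nonspanning sets have nullity at most $2$ in $B$ and at most $1$ in $C$.

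Let $i\in\{1,2\}$ and $j\in\{3,4\}$. The set $F=K_i\cup K_j$ is a proper flat of $A|G$, hence of $B$. It has four elements, so it contains a circuit of $B$. That circuit is a union of circuits of $A|G$, so it is $K_i$, $K_j$ or $F$. The last case is excluded by Lemma~\ref{L:small}, because $F$ is not a cyclic interval. Thus $K_i$ or $K_j$ is a circuit of $B$ for all four pairs $(i,j)$. Consequently $K_1$ and $K_2$ are both circuits of $B$, or $K_3$ and $K_4$ are. No three of the $K_i$ are circuits, since their union would be nonspanning of nullity at least $3$.

By symmetry, assume that $K_1$ and $K_2$ are the circuits. The set $F=K_1\cup K_2$ has rank $2$ and nullity $2$ in $B$. By the bound on nullity, it is a flat of $B$, and so it is a flat of $C$. Since $r_C\leq r_B+1$, it contains a circuit of $C$. As before, this circuit is not $F$, so it is $K_1$ or $K_2$. These two are not both circuits of $C$, because $F$ has nullity at most $1$ in $C$. The sets $K_3$ and $K_4$ are independent in $B$, hence in $C$.
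\end{proof}

We say that the pair $(B,C)$ has {\em type 1} if $K_1$ and $K_2$ are circuits of $B$, and {\em type 2} otherwise. Lemma~\ref{L:types} shows that the type is determined by $B$ alone, and also by $C$ alone.

\begin{Lemma}\label{L:rigid}
If $G=E$ and $(B,C)$ has type $i$, then $B=B_i$.
\end{Lemma}

\begin{proof}
Assume that $i=1$. We determine the nonspanning circuits of $B$. Since $A\leq B$, there are no loops, and the only circuits of size two are $K_1$ and $K_2$. Let $K$ be the one that is a circuit of $C$, and let $K'$ be the other.

\smallskip
{\em There are no circuits of size three.} Suppose that $Y$ is one. As a union of circuits of $A$, it consists of one element from each of the three points of a side. If $Y$ met $K_1\cup K_2$, then $Y\cup K_1\cup K_2$ would be a nonspanning set of nullity at least $3$ in $B$. So $Y$ avoids $K_1\cup K_2$, and therefore $Y\subseteq[7,15]$.

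The set $H=Y\cup K'$ has five elements and rank at most $3$ in $B$. By the bound on nullity, it is a flat of rank $3$. In particular, $Y$ and $K'$ are the only circuits of $B$ in $H$. Now $H$ is a proper flat of $C$ with five elements, so it contains a circuit of $C$, which must be $K'$, $Y$ or $H$. It is not $K'$, by the choice of $K'$. It is not $Y$, for then $Y\cup K$ would be a nonspanning set of nullity at least $2$ in $C$. So $H$ is a circuit of $C$, and hence a cyclic interval. This is impossible, because the elements $6$ and $16$ separate $K'\subseteq[1,5]$ from $Y\subseteq[7,15]$.

\smallskip
{\em Every circuit of size four lies in a side.} Suppose that $Y$ is such a circuit and lies in no side. If $Y$ had rank at most two in $A$, it would be $K_i\cup K_j$ with $i\leq 2<j$, which properly contains a circuit of $B$. So $Y$ has rank $3$ and nullity $1$ in $A$. Being a union of circuits of $A$, it is itself a circuit of $A$. Its elements therefore lie in four different points, no three of them on a side.

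Choose a cyclic interval $J$ with $Y\subseteq J\subseteq\cl_B(Y)$, and recall that $|\cl_B(Y)|\leq 5$. Any four consecutive points of the hexagon include all three points of a side, so $J$ meets at least five points. Hence $J=\cl_B(Y)$, and $J$ consists of five elements from five different points. Its three inner elements then belong to none of the $K_i$, which leaves only $J=[5,9]$ and $J=[13,1]$. The first set contains just one element of $K_2$, and the second just one element of $K_1$. Neither is a flat of $B$, a contradiction.

\smallskip
Each of the sides $[1,5]$, $[4,7]$ and $[15,2]$ meets only three parallel classes of $B$, so it contains no circuit of size four. The other three sides are proper flats of $B$ that avoid $K_1\cup K_2$. Their four-element subsets are dependent and contain no smaller circuit, so they are circuits. Thus $B$ and $B_1$ have the same rank and the same nonspanning circuits, and they are equal.
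\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:interval}]
By Lemma~\ref{L:chains}, the interval has length three, and $B_1$ and $B_2$ are atoms of it. Every element of an interval of $\Pos_{16}$ lies on a chain of elementary positroid quotients that joins the endpoints. So Lemma~\ref{L:rigid} shows that there are no other atoms. A coatom determines the type, so it covers only one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:positroids}]
After adding loops, it is enough to treat $n=12$ for the first two assertions and $n=16$ for the last.

Consider the open interval between $A|E'$ and $U_{6,E'}$, in either $\Pos_{12}$ or $\Q_{12}$. Its elements have rank $4$ or $5$, so its order complex is a graph. The edges are the pairs $(B,C)$ of Lemma~\ref{L:types}, and edges of different types have no common vertex. Restricting the chains of Lemma~\ref{L:chains} to $E'$ does not change the ranks, since $E'$ lies in no proper flat. This gives an edge of each type. Hence the edges do not form a connected graph, and the first two assertions follow.

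Now consider $[A,U]$ in $\Pos_{16}$. By Theorem~\ref{T:interval}, the interval $[A,C]$ is a chain for every coatom $C$, so $\mu(A,C)=0$. Therefore
\[
\mu(A,U)=-\bigl(1+\mu(A,B_1)+\mu(A,B_2)\bigr)=1,
\]
which is the wrong sign for an interval of length three.

Finally, suppose that there is an ER-labeling. For $i=1,2$, let $B_i<C_i'<U$ be the increasing chain of $[B_i,U]$. The only maximal chain of $[A,C_i']$ is $A<B_i<C_i'$, so it is increasing as well. Then $A<B_i<C_i'<U$ is increasing for both values of $i$, a contradiction. The same argument applies if increasing chains are required to be strictly increasing.
\end{proof}

\section{\textbf{Final remarks}}\label{S:final}

We first estimate the number of spheres for $\M_n$. The construction sorts subsets by the sum of their elements, a device used by Graham and Sloane \cite{GS} for constant weight codes.

\begin{proof}[Proof of Theorem~\ref{T:spheres}]
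By Theorems~\ref{T:matroids} and~\ref{T:Bjorner}, the complex is a wedge of $(n-2)$-spheres, and $b_n$ is the number of falling maximal chains. A maximal chain is determined by the family of all bases of its members, which gives the upper bound.

For the lower bound, consider families $\X_k$ of $k$-subsets of $[n]$, with $\X_0=\X_n=\emptyset$, that satisfy the following conditions.
\begin{enumerate}
\item[(a)] No two members of $\X_k$ share $k-1$ elements.
\item[(b)] No member of $\X_k$ contains a member of $\X_{k-1}$.
\item[(c)] $\X_k\neq\emptyset$ for $1\leq k\leq n-1$.
\end{enumerate}
By (a), the $k$-sets outside $\X_k$ are the bases of a sparse paving matroid $M_k$. The function $r_{M_k}-r_{M_{k-1}}$ is the indicator function of
\[
Z_k=\bigl(\{X:\ |X|\geq k\}\setminus\X_k\bigr)\cup\X_{k-1}.
\]
By (b) this function is nondecreasing, so $M_0<\dots<M_n$ is a maximal chain with labels $Z_1,\dots,Z_n$. A member of $\X_k$ lies in $Z_{k+1}$ but not in $Z_k$, so by (c) the chain is falling.

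Choose a residue modulo $n+1$ such that the family $V$ of subsets with this sum has at least $2^n/(n+1)$ members. No two members of $V$ differ by the addition of one element, or by the exchange of one element for another. For $2\leq k\leq n-2$, the sums of the $k$-sets take $k(n-k)+1\geq n+1$ consecutive values, so $V$ contains a $k$-set $X_k$. Choose also a singleton $X_1\not\subseteq X_2$ and an $(n-1)$-set $X_{n-1}\not\supseteq X_{n-2}$.

Put $\X_k=\{X_k\}$ for $k\in\{1,2,n-2,n-1\}$. For $3\leq k\leq n-3$, let $\X_k$ be any family of $k$-sets from $V$ that contains $X_k$. Then (a), (b) and (c) hold, and different choices give different chains. The number of members of $V$ that may be freely included or omitted is at least $|V|-(n^2+n+2)-n\geq 2^n/(n+1)-2n^2$.
\end{proof}

The failure of shellability for positroids came from the flats $K_i\cup K_j$, which are not cyclic intervals. Our last result shows that such sets are the only cause. For positroids on $[n]$, write $M\preceq N$ if (\ref{E:quotient}) holds whenever $X$ and $Y$ are cyclic intervals, where $\emptyset$ and $[n]$ count as intervals. This relation extends the quotient order.

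For integers $i\leq j$, let $r_M(i,j)$ be the rank of the image of $\{i,\dots,j\}$ modulo $n$, and put $r_M(i,j)=j-i+1$ for $i>j$. Knutson, Lam and Speyer \cite[Section 3]{KLS} show that $M\mapsto r_M$ is a bijection from the positroids of rank $k$ on $[n]$ to the integer arrays $r$ such that
\begin{enumerate}
\item[(i)] $r(i,j)=j-i+1$ for $i>j$, $r(i,j)=k$ for $j\geq i+n-1$, and $r(i+n,j+n)=r(i,j)$;
\item[(ii)] $r(i,j)-r(i+1,j)$ and $r(i,j)-r(i,j-1)$ belong to $\{0,1\}$;
\item[(iii)] $r(i,j)+r(i+1,j-1)\leq r(i+1,j)+r(i,j-1)$.
\end{enumerate}
In the presence of (ii), the inequality (iii) is a restatement of their condition that $r(i,j)=r(i+1,j-1)$ whenever $r(i+1,j-1)=r(i+1,j)=r(i,j-1)$.

\begin{Proposition}
The positroids on $[n]$, ordered by $\preceq$, form a graded EL-shellable poset.
\end{Proposition}

\begin{proof}
Let $\mathcal S$ be the family of cyclic intervals, and let $R$ consist of the restrictions of positroid rank functions to $\mathcal S$. Suppose that $M\prec N$ and that $M$ has rank $k$. The array $\min(r_N,r_M+1)$ satisfies (i), with $k+1$ in place of $k$, and it satisfies (ii). It satisfies (iii) by the argument leading to (\ref{E:submodular}), with the pairs $(i+1,j)$, $(i,j-1)$, $(i,j)$ and $(i+1,j-1)$ in place of $X$, $Y$, $X\cup Y$ and $X\cap Y$. So $R$ is closed under lifts, and Theorem~\ref{T:label} applies.
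\end{proof}

\begin{Remark}
The posets $\Pos_n$ and $\Q_n$ differ for $n\geq 8$. Let $A_0$ be the restriction of $A$ to $G=K_1\cup\dots\cup K_4$. Its proper flats have at most four elements, so $A_0\leq U_{5,G}$. Suppose that a positroid $B$ of rank $4$ lies between the two. The sets $K_1\cup K_3$ and $K_2\cup K_4$ are proper flats of $B$, so they are dependent. If one were a circuit, it would be a hyperplane, and the other would be a cocircuit that crosses it. Hence each contains some $K_i$ that is a circuit of $B$. These two circuits and any further element form a nonspanning set of size five, contrary to $B\leq U_{5,G}$. So $U_{5,G}$ covers $A_0$ in $\Q_8$, although their ranks differ by two.
\end{Remark}

\begin{Remark}
We do not know the least $n$ for which $\Pos_n$ fails to be shellable, and we have no formula for $\mu(\hat0,\hat1)$ in $\Pos_n$. The labels (\ref{E:label}) are only partially ordered, as in \cite{Bj} and \cite{BDKL}, and we have not decided whether $\M_n$ has an EL-labeling with totally ordered labels. Our results also do not cover the subposet of $\Pos_n$ generated by the nonnegatively representable quotients, which is studied by Rizer and Yip \cite{RY}.
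\end{Remark}

\end{document}
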